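# Density-friendly Decomposition at the Cost of Counting Cliques

Claude

*Autonomous unpublished manuscript*

## Abstract

The locally-dense decomposition splits a graph into nested subgraphs of decreasing density, the innermost being the densest subgraph. In many applications the density of interest counts triangles or larger cliques instead of edges. The known flow algorithms for this setting list every clique, even though cliques can be counted polynomially faster than they can be listed.

We show that listing is unnecessary. For every fixed $k$, the exact decomposition with respect to $k$-clique density reduces deterministically to $O(\log n)$ weighted clique counts and $O(\log n)$ flow problems of nearly the same size as the input graph. For triangles the running time is $n^{\omega+o(1)}$, or $m^{2\omega/(\omega+1)+o(1)}$ in sparse graphs, where $\omega$ is the matrix multiplication exponent. These match the best known bounds for deciding whether a graph contains a triangle at all. Previously, even the triangle-densest subgraph alone took cubic time in dense graphs. We obtain polynomial improvements for every $k\ge 3$, and show conversely that computing the maximum clique density is at least as hard as counting cliques.

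## 1 Introduction

Finding dense subgraphs is a basic task in graph mining. The *locally-dense decomposition* of Tatti and Gionis [24, 25] extends the densest subgraph to a description of the whole graph. It is a nested chain of subgraphs in which each layer adds as many edges per vertex as possible.

A subgraph with many edges need not resemble a clique. For this reason Tsourakakis [26] proposed to measure density by the number of $k$-cliques per vertex, and the resulting *$k$-clique densest subgraph* problem has been studied extensively [12, 18, 20, 23, 27]. Tatti [24] asks whether the decomposition extends to triangle density. Its existence follows from Fujishige's theory of polymatroids [14], so the real question is what it costs.

**Example 1.** Take the disjoint union of $K_{s,s}$ and $K_s$, with $s\ge3$. The edge densities of the two parts are $s/2$ and $(s-1)/2$, so the innermost subgraph by edge density is $K_{s,s}$, which has no triangles. By triangle density the innermost subgraph is $K_s$. The graph has $\Theta(s^2)$ edges, but the standard flow network for triangle density has $\Theta(s^3)$ nodes, one per triangle.

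Faster flow algorithms cannot overcome the size of such a network. In contrast, triangles can be *counted* in $n^{\omega+o(1)}$ time. More generally, $k$-cliques can be counted in $n^{\beta(k)+o(1)}$ time, where $\beta(k)<k$ is a rectangular matrix multiplication exponent. The densest subgraph looks much harder than counting, because it compares the counts of exponentially many subgraphs and must separate values that differ by about $n^{-2}$.

We show that the entire decomposition can be computed exactly within the time bound for counting. The table omits factors of $n^{o(1)}$, and $\kappa$ denotes the degeneracy. The middle column gives the best bounds we know of, with almost-linear flow algorithms substituted into the earlier methods (see Section 6).

| Density | Previous: exact densest subgraph | This paper: exact decomposition |
|---|---|---|
| triangles | $n^3$ | $n^{\omega}$ |
| triangles, sparse graphs | $m^{3/2}$ | $m^{2\omega/(\omega+1)}$ |
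| $k$-cliques | $n^{\min(k,\,\beta(k)+1)}$ | $n^{\beta(k)}$ |
| $k$-cliques, $k\ge4$, sparse graphs | $m\kappa^{k-2}$ | $m\kappa^{\beta(k-1)-1}$ |

With $\omega<2.372$ [1], the triangle bounds are $O(n^{2.372})$ and $O(m^{1.41})$. The recently announced bound $\omega\le 9/4$ [22] lowers them to $n^{9/4+o(1)}$ and $m^{18/13+o(1)}$. Our result is a reduction, so any faster algebraic algorithm for counting cliques will speed up the decomposition as well.

We let each clique distribute one unit of mass among its vertices, and we balance the resulting loads. Following Axiotis et al. [4], a single flow on the input graph makes constant-factor progress, so $O(\log n)$ rounds give the exact answer. The difficulty is that we cannot store the distribution of each clique. We can describe it by a formula in the earlier flows, but this formula grows by a constant factor in every round and soon has polynomially many terms.

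Our main idea is that the history can be erased. Every distribution of mass is dominated, on all cuts at once and within a factor of $k$, by a single *order* of the vertices. From this order, a constant number of flows restores the loads. Hence the state is always one order and a constant number of edge weightings, and a weighted clique count can evaluate such a state.

Section 2 fixes the notation and Section 3 defines the decomposition. Section 4 contains the reduction. Section 5 derives the running times and the converse. We discuss earlier work in Section 6 and conclude in Section 7.

## 2 Preliminaries

**Clique density.** Let $G=(V,E)$ be a graph with $n$ vertices, $m$ edges and no isolated vertices. We fix $k\ge3$, and hidden constants may depend on $k$. Let $\mathcal K$ be the set of $k$-cliques, and let $N=|\mathcal K|\le n^k$. Write $t(S)$ for the number of $k$-cliques inside $S\subseteq V$. The *density* of $S$ and the *outer density* of $X$ with respect to $Y$ are
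$$d(S)=\frac{t(S)}{|S|},\qquad d(X,Y)=\frac{t(X\cup Y)-t(Y)}{|X\setminus Y|}.$$
The function $t$ is supermodular: $t(S)+t(S')\le t(S\cup S')+t(S\cap S')$. We write $\bar S=V\setminus S$, and $z(S)=\sum_{v\in S}z(v)$ for a vector $z$. Norms are Euclidean unless marked otherwise.

**Flows.** Each edge gives two opposite *arcs*. For a function $g\ge0$ on the arcs, $g(A,B)$ is its total on the arcs from $A$ to $B$. The net outflow $\partial g$ is the vector satisfying
$$\partial g(S)=g(S,\bar S)-g(\bar S,S).$$
We call $g$ a *circulation* if $\partial g=0$. We use two known results.

- *Gale's theorem* [15]. Given capacities $c$ and a vector $y$ with $y(V)=0$, there is a flow $0\le g\le c$ with $\partial g=y$ if and only if $y(S)\le c(S,\bar S)$ for all $S$.
- *Minimum-cost flow* [6, 7]. In a network with $M$ arcs and polynomially bounded integer capacities, costs and demands, an optimal integral flow can be found deterministically in $M^{1+o(1)}$ time.

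**Counting.** A *count query* consists of two distinct positions $i,j\in\{1,\dots,k\}$ and functions $W_{ab}:V\times V\to\mathbb Z_{\ge0}$ for $1\le a<b\le k$. The functions vanish on non-adjacent pairs, and their values are $n^{O(1)}$. The answer gives, for every arc $(u,v)$, the number
$$Q(u,v)=\sum_{\substack{(v_1,\dots,v_k)\in V^k\\ v_i=u,\ v_j=v}}\ \prod_{a<b}W_{ab}(v_a,v_b).$$
For $k=3$ this is one matrix product followed by one entrywise product.

Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix. For $k\ge3$, let $\beta(k)$ be the minimum of $\omega(a,b,c)$ over positive integers with $a+b+c=k$. Set $\beta(2)=2$. Then $\beta(3)=\omega$ and $2\le\beta(k)\le\omega\lfloor k/3\rfloor+(k\bmod 3)$. We work on a RAM with $O(\log n)$-bit words.

## 3 Locally-dense decomposition for cliques

We use the definition of [24], with cliques in place of edges.

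**Definition 1.** A set $U\subseteq V$ is *locally dense* if $d(X,U\setminus X)>d(Y,U)$ for all non-empty $X\subseteq U$ and $Y\subseteq\bar U$.

An *allocation* $x$ assigns to each $T\in\mathcal K$ a probability distribution $x_T$ on the vertices of $T$. Its *load vector* is $\ell_x(v)=\sum_{T\ni v}x_T(v)$.

The *slack* of a vector $z\in\mathbb R^V$ on a set $S$ is $\sigma_z(S)=z(S)-t(S)$. We call $z$ *feasible* if $z(V)=N$ and $\sigma_z(S)\ge0$ for all $S$. The entries of a feasible vector lie in $[0,N]$. We write $\sigma_x$ for the slack of $\ell_x$. Every load vector is feasible, because
$$\sigma_x(S)=\sum_{T\not\subseteq S}x_T(T\cap S).\tag{1}$$

The load vectors form a compact convex set, so there is a unique load vector $\ell^*$ of minimum norm. Define $\operatorname{gap}(z)=\|z\|^2-\|\ell^*\|^2$. By convexity, every load vector $\ell$ satisfies $\langle \ell^*,\ell-\ell^*\rangle\ge0$, and hence
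$$\|\ell-\ell^*\|^2\le\operatorname{gap}(\ell).\tag{2}$$

Let $\lambda_1>\dots>\lambda_p$ be the distinct entries of $\ell^*$. Set $B_0=\emptyset$ and $B_i=\{v\mid \ell^*(v)\ge\lambda_i\}$. The next proposition is essentially due to Fujishige [14], and we include a proof for completeness.

**Proposition 1.** *The locally-dense sets are exactly $B_0\subsetneq B_1\subsetneq\dots\subsetneq B_p=V$. Moreover, $d(B_i,B_{i-1})=\lambda_i$, and $B_1$ is the unique largest subgraph of maximum density.*

*Proof.* In an allocation with load $\ell^*$, a clique gives mass only to those of its vertices that have the smallest load. Otherwise, moving a little mass would reduce the norm. By (1), $\ell^*(B_i)=t(B_i)$, and so $d(B_i,B_{i-1})=\lambda_i$. Feasibility gives $d(S)\le\ell^*(S)/|S|\le\lambda_1$, with equality throughout only if $S\subseteq B_1$. This proves the claim about $B_1$.

For non-empty $X\subseteq B_i$ and $Y\subseteq\bar B_i$, feasibility gives
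$$t(B_i)-t(B_i\setminus X)\ge\ell^*(X)\ge\lambda_i|X|,\qquad t(B_i\cup Y)-t(B_i)\le\ell^*(Y)\le\lambda_{i+1}|Y|.$$
Thus $B_i$ is locally dense.

Conversely, let $U\ne\emptyset,V$ be locally dense. Choose $\alpha\notin\{\lambda_1,\dots,\lambda_p\}$ strictly between $\max_Y d(Y,U)$ and $\min_X d(X,U\setminus X)$, and set $F(S)=t(S)-\alpha|S|$. No subset or superset of $U$ has a larger value of $F$ than $U$. By supermodularity,
$$F(S)\le F(S\cup U)+F(S\cap U)-F(U)\le F(U)$$
for all $S$. On the other hand, the set $B=\{v\mid\ell^*(v)>\alpha\}$ is one of the $B_i$, and
$$F(S)\le\sum_{v\in S}(\ell^*(v)-\alpha)\le F(B),$$
where the last inequality is strict unless $S=B$. Hence $U=B$. ∎

**Problem 1.** Given $G$, find the chain $B_0,\dots,B_p$ and the exact densities $\lambda_1,\dots,\lambda_p$.

## 4 Decomposition algorithm

This section proves our main result.

**Proposition 2.** *For every fixed $k\ge3$, Problem 1 can be solved deterministically with $O(\log n)$ count queries, $O(\log n)$ minimum-cost flow computations, and $O(m\operatorname{polylog}n)$ additional time. Each flow network has $O(m+n\log n)$ arcs and polynomially bounded integer data.*

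We use two parameters throughout. The first is the constant $r=\lceil k\ln(2k)\rceil$. The second is the precision $\varepsilon$, the largest power of $1/2$ that is at most $1/(400k^3n^{2k+4})$.

The algorithm sees an allocation $x$ only through its *capacities*
$$c_x(u,v)=\sum_{T\supseteq\{u,v\}}x_T(u),$$
one for each arc. They determine the loads, since $\sum_v c_x(u,v)=(k-1)\ell_x(u)$. They also approximate every slack.

**Lemma 1.** $\sigma_x(S)\le c_x(S,\bar S)\le(k-1)\sigma_x(S)$ *for all $S$. Consequently, for every feasible $z$ there is a flow $0\le h\le c_x$ with $\partial h=\ell_x-z$.*

*Proof.* We have $c_x(S,\bar S)=\sum_T x_T(T\cap S)\,|T\setminus S|$. In every non-zero term, $1\le|T\setminus S|\le k-1$, so the first claim follows from (1). For feasible $z$,
$$(\ell_x-z)(S)=\sigma_x(S)-\sigma_z(S)\le c_x(S,\bar S),$$
and Gale's theorem applies. ∎

A round of the algorithm has three steps. We find a better target vector, we replace the allocation with an order, and we rebuild from that order an allocation whose load is almost exactly the target. We prove the lemmas for these steps first, and then return to Proposition 2.

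### 4.1 Improving the loads

The first step adapts the method of Axiotis et al. [4]. We use only a part of the capacity, so that every set keeps at least half of its slack.

**Lemma 2.** *Given $c_x$, one minimum-cost flow computation finds a feasible vector $z$ such that*
$$\sigma_z\ge\tfrac12\sigma_x\qquad\text{and}\qquad \operatorname{gap}(z)\le\Big(1-\frac1{2k}\Big)\operatorname{gap}(\ell_x)+n\varepsilon^2 .$$

*Proof.* Write $\ell=\ell_x$ and $\gamma=1/(2k)$. Consider any flow $0\le g\le\gamma c_x$, and set $\delta=-\partial g$ and $z=\ell+\delta$. By Lemma 1,
$$\sigma_z(S)\ge\sigma_x(S)-\gamma c_x(S,\bar S)\ge\tfrac12\sigma_x(S).$$
Thus $z$ is feasible, and in particular $|\delta(v)|\le N$.

Let $\psi$ be the piecewise linear function that agrees with $y^2$ at $0,\pm\varepsilon,\pm2\varepsilon,\pm4\varepsilon,\dots$, continued until $[-N,N]$ is covered. It is convex and has $O(\log n)$ pieces. On $[0,\varepsilon]$ it is at most $\varepsilon^2$. On a piece $[a,2a]$ it equals $3ay-2a^2\le2y^2$. Hence
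$$y^2\le\psi(y)\le2y^2+\varepsilon^2 .$$

We choose $g$ to minimize $\sum_v\varphi_v(\delta(v))$, where $\varphi_v(y)=2\ell(v)y+\psi(y)$. This is a minimum-cost circulation problem. Give the original arcs cost zero and add a hub node. For each positive piece of $\varphi_v$, add an arc from $v$ to the hub, whose capacity is the length of the piece and whose cost is its slope. For each negative piece, add an arc from the hub to $v$, whose capacity is the length and whose cost is minus the slope. By convexity, the cheapest way to send a net amount $y$ from $v$ to the hub costs $\varphi_v(y)$.

Since $\psi(y)\ge y^2$, the optimal cost is at least $\|z\|^2-\|\ell\|^2$. To bound the cost from above, let $e=\ell^*-\ell$. Lemma 1 gives a flow $h\le c_x$ with $\partial h=-e$. The flow $\gamma h$ is admissible, and as $2\gamma\le1$, its cost is at most
$$2\gamma\langle\ell,e\rangle+2\gamma^2\|e\|^2+n\varepsilon^2\le\gamma\big(2\langle\ell,e\rangle+\|e\|^2\big)+n\varepsilon^2=-\gamma\operatorname{gap}(\ell)+n\varepsilon^2 .$$
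Comparing the two bounds proves the lemma. ∎

### 4.2 Replacing an allocation with an order

A linear order $\pi$ of $V$ defines an allocation, in which each clique gives all its mass to its first vertex. We denote its load by $\ell_\pi$ and its slack by $\sigma_\pi$. The next lemma is what allows us to discard the history.

**Lemma 3.** *Given $c_x$, one minimum-cost flow computation finds an order $\pi$ such that $\sigma_\pi(S)\le k\,\sigma_x(S)$ for every $S\subseteq V$.*

*Proof.* Compute a circulation $0\le f\le c_x$ that maximizes the total flow over all arcs. The arcs with $f<c_x$ contain no directed cycle, since otherwise we could increase $f$ along it. Let $\pi$ be a topological order for these arcs. Then every arc that points backwards in $\pi$ satisfies $f=c_x$.

Fix $S$, and let $u_T$ be the first vertex of the clique $T$. When we change $x$ to $\pi$, a clique with $u_T\notin S$ brings no new mass into $S$. Therefore
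$$\sigma_\pi(S)-\sigma_x(S)\le\sum_{T:\,u_T\in S}\ \sum_{v\in T\setminus S}x_T(v).$$
The term $x_T(v)$ is one of the summands of $c_x(v,u_T)$, and no summand is used twice. The arc $(v,u_T)$ leads from $\bar S$ to $S$ and points backwards, so $f$ saturates it. Hence the right-hand side is at most
$$f(\bar S,S)=f(S,\bar S)\le c_x(S,\bar S)\le(k-1)\sigma_x(S),$$
where the equality holds because $f$ is a circulation. ∎

### 4.3 Rebuilding the allocation

The load of $\pi$ may be far from the target. We correct it with operations that a count query can evaluate.

A *transfer* is a function $\theta$ from the arcs to $[0,1/k]$ whose values are multiples of $\varepsilon$. It turns an allocation $x$ into the allocation
$$x'_T(v)=x_T(v)-\sum_{u\in T\setminus\{v\}}x_T(v)\,\theta(v,u)+\sum_{u\in T\setminus\{v\}}x_T(u)\,\theta(u,v).\tag{3}$$
Each $x'_T$ is a distribution, because mass is conserved and no vertex gives away more than it has. The total mass moved from $u$ to $v$ is $\theta(u,v)c_x(u,v)$. Writing $\theta c_x$ for this entrywise product, we get
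$$\ell_{x'}=\ell_x-\partial(\theta c_x).\tag{4}$$

A *plan* is an order followed by at most $r$ transfers $\theta_1,\dots,\theta_j$. We identify a plan with the allocation it produces. A plan takes $O(m)$ words to store.

**Lemma 4.** *The capacities of a plan can be computed exactly with $O(1)$ count queries.*

*Proof.* Write each clique as $T=(v_1,\dots,v_k)$, sorted by the order of the plan. Initially $x_T(v_1)=1$ and the other values are zero. The right-hand side of (3) has $2k-1$ terms. By induction, after $j$ transfers $x_T(v_i)$ is a signed sum of at most $(2k-1)^j$ monomials. Each monomial is a product of at most $j$ factors of the form $\theta_s(v_a,v_b)$. The list of monomials depends on $i$ and $j$, but not on $T$.

Fix a monomial. For $a<b$, let $W_{ab}(u,v)=0$ unless $u$ and $v$ are adjacent and $u$ precedes $v$. In the remaining case, let $W_{ab}(u,v)$ be the product of the factors that involve positions $a$ and $b$, evaluated at $v_a=u$ and $v_b=v$, with each factor divided by $\varepsilon$. An empty product is 1. These weights are integers of size at most $\varepsilon^{-r}=n^{O(1)}$.

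The product $\prod_{a<b}W_{ab}(v_a,v_b)$ vanishes unless $(v_1,\dots,v_k)$ is a sorted clique. On a sorted clique it equals the monomial, up to a known power of $\varepsilon$. Since
$$c_x(u,v)=\sum_{i\ne i'}\ \sum_{T:\,v_i=u,\ v_{i'}=v}x_T(v_i),$$
we need at most $k^2(2k-1)^r$ queries. ∎

A transfer can cover a $1/k$ fraction of the distance to any feasible vector. Aiming at the target would thus approach it only geometrically, and would need $\Theta(\log n)$ transfers. Instead we aim at a point *beyond* the target, so that we arrive after exactly $r$ transfers. The domination given by Lemma 3 is what makes this point feasible.

**Lemma 5.** *Let $\pi$ be an order, and let $z$ be a feasible vector with $\sigma_\pi\le2k\,\sigma_z$. With $O(1)$ count queries and $r$ flow computations we can find a plan $x$ such that $\|\ell_x-z\|_1\le2k^2N\varepsilon$.*

*Proof.* Let $\mu=(1-1/k)^r\le e^{-r/k}\le1/(2k)$, and define
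$$w=\frac{z-\mu\,\ell_\pi}{1-\mu}.$$
Then $w(V)=N$ and $\sigma_w=(\sigma_z-\mu\sigma_\pi)/(1-\mu)\ge0$, so $w$ is feasible.

Start with the plan $\pi$. Suppose that after $j<r$ transfers the plan has load $\ell_j$ and capacities $c_j$, which we compute by Lemma 4. By Lemma 1 we can find a flow $0\le h\le c_j$ with $\partial h=\ell_j-w$. Let $\theta_{j+1}$ be $h/(kc_j)$, rounded down to a multiple of $\varepsilon$, and set it to zero where $c_j=0$. This is a transfer.

We have $\theta_{j+1}c_j=h/k-\xi_j$ with $0\le\xi_j\le\varepsilon c_j$. The capacities sum to $(k-1)N$, so $\|\partial\xi_j\|_1\le2kN\varepsilon$. By (4),
$$\ell_{j+1}-w=\Big(1-\frac1k\Big)(\ell_j-w)+\partial\xi_j .$$
Unrolling the recurrence shows that $\ell_r$ differs from $w+\mu(\ell_\pi-w)=z$ by a vector whose 1-norm is at most
$$2kN\varepsilon\sum_{j\ge0}(1-1/k)^j=2k^2N\varepsilon.\qquad∎$$

### 4.4 Exact algorithm

Set $R=\lceil2k\ln(40n^{2k+4})\rceil$.

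**Algorithm 1.** $\textsf{CliqueLD}(G)$

1. Let $x$ be the plan consisting of an arbitrary order.
2. Repeat $R$ times:
   - compute $c_x$ (Lemma 4);
   - compute the target $z$ from $c_x$ (Lemma 2);
   - compute the order $\pi$ from $c_x$ (Lemma 3);
   - replace $x$ with the plan built from $\pi$ and $z$ (Lemma 5).
3. Sort the vertices by decreasing $\ell_x$. Split the list wherever two consecutive loads differ by more than $1/(2n^2)$, obtaining layers $L_1,\dots,L_p$.
4. Output $B_i=L_1\cup\dots\cup L_i$ and $\lambda_i=\operatorname{round}(\ell_x(L_i))/|L_i|$.

*Proof of Proposition 2.* In each round, Lemmas 2 and 3 give $\sigma_\pi\le k\sigma_x\le2k\sigma_z$, so Lemma 5 applies. Let $\ell$ and $\ell'$ be the loads before and after the round. The entries of $\ell'$ and $z$ lie in $[0,N]$, so
$$\|\ell'\|^2-\|z\|^2\le2N\|\ell'-z\|_1\le4k^2N^2\varepsilon .$$
Combining this with Lemma 2 and $N\le n^k$ gives
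$$\operatorname{gap}(\ell')\le\Big(1-\frac1{2k}\Big)\operatorname{gap}(\ell)+5k^2n^{2k}\varepsilon .$$
The initial gap is at most $N^2$. After $R$ rounds the gap is therefore at most
$$e^{-R/(2k)}n^{2k}+10k^3n^{2k}\varepsilon\le\frac1{20n^4}.$$
By (2), every final load differs from the corresponding entry of $\ell^*$ by less than $1/(4n^2)$.

By Proposition 1, each $\lambda_i$ is a fraction with denominator at most $n$, so distinct values differ by at least $1/n^2$. Thus the final loads of two vertices differ by less than $1/(2n^2)$ if they are in the same layer, and by more than $1/(2n^2)$ otherwise. Step 3 therefore finds the correct layers. The number $\ell^*(L_i)=t(B_i)-t(B_{i-1})$ is an integer, and it is within $1/(4n)$ of $\ell_x(L_i)$. So Step 4 finds the correct densities.

There are $O(\log n)$ rounds, each with $O(1)$ count queries and $r+2$ flow computations. It remains to bound the size of the numbers. The loads and capacities of every plan are multiples of $\varepsilon^r$. The flow problems in Lemmas 2 and 3 become integral when scaled by $2k\varepsilon^{-r}$, so $z$ has this common denominator. The problems in Lemma 5 need the further constant factor $k^r-(k-1)^r$. Only a plan is passed from one round to the next, so denominators do not accumulate. All scaled data are $n^{O(1)}$. ∎

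## 5 Locally-dense subgraphs and clique counting

### 5.1 Running times

To obtain the bounds stated in the introduction, we check that the classical counting algorithms [3, 11, 21] can answer count queries.

**Proposition 3.** *For every fixed $k\ge3$, Problem 1 can be solved deterministically in each of the times*
$$n^{\beta(k)+o(1)},\qquad m^{\frac{\beta(k)\beta(k-1)}{\beta(k)+\beta(k-1)-1}+o(1)},\qquad m^{1+o(1)}\kappa^{\beta(k-1)-1},$$
*where $\kappa$ is the degeneracy of $G$. For triangles, the first two bounds are $n^{\omega+o(1)}$ and $m^{2\omega/(\omega+1)+o(1)}$.*

*Proof.* The flows take $m^{1+o(1)}$ time in total, which is within all three bounds. By Proposition 2, it suffices to answer one count query within each bound.

Split the positions into groups $A,B,C$ whose sizes attain $\beta(k)$, with $i\in A$ and $j\in C$. Form three matrices indexed by assignments of vertices to the groups:

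- $X$, indexed by $A$ and $B$, is the product of the weights within $A\cup B$;
- $Y$, indexed by $B$ and $C$, is the product of the weights within $C$ and between $B$ and $C$;
- $Z$, indexed by $A$ and $C$, is the product of the weights between $A$ and $C$.

Multiply $XY$ entrywise by $Z$. Then $Q(u,v)$ is the sum of the entries with $v_i=u$ and $v_j=v$. All entries have $O(\log n)$ bits, so this takes $n^{\beta(k)+o(1)}$ time.

For the other two bounds, fix an auxiliary order of the vertices. Let $\Gamma(s)$ be the set of later neighbors of $s$, so that $\sum_s|\Gamma(s)|=m$. Consider the tuples whose earliest vertex is $s$ and appears at position $a$. The weights involving position $a$ now depend on one variable only, and can be absorbed into the other weights. What remains is a query with $k-1$ positions on the vertex set $\Gamma(s)$. If $a\in\{i,j\}$, we mark an arbitrary further position in place of $a$ and sum over it afterwards. The cost is $(1+|\Gamma(s)|^{\beta(k-1)})\,n^{o(1)}$, by direct evaluation when $k=3$.

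In a degeneracy order we have $|\Gamma(s)|\le\kappa$, and summing over $s$ gives the third bound.

For the second bound, order the vertices by increasing degree, and use this method for the vertices $s$ of degree at most $\tau$. The remaining tuples lie among the at most $2m/\tau$ vertices of larger degree, where we use the first bound. Up to a factor of $n^{o(1)}$, the total is $m\tau^{\beta(k-1)-1}+(m/\tau)^{\beta(k)}$. Balancing the two terms completes the proof. ∎

We can also answer the queries by listing the cliques in linear space [8], without storing them. This solves Problem 1 in $m^{1+o(1)}\kappa^{k-2}$ time and only $m^{1+o(1)}$ memory.

### 5.2 Reductions to and from counting

The speed-up is not tied to the present counting algorithms. Define the *clique polynomial*
$$P(W)=\sum_{(v_1,\dots,v_k)\in V^k}\ \prod_{a<b}W_{ab}(v_a,v_b),$$
where all the $W_{ab}(u,v)$ are variables.

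**Proposition 4.** *Problem 1 can be solved in either of the following ways.*

*(i) With $\operatorname{polylog}n$ calls to any algorithm that counts the $k$-cliques through each edge of an unweighted graph with $O(n)$ vertices and $O(m)$ edges, and $m^{1+o(1)}$ additional time.*

*(ii) In time $s\operatorname{polylog}n+m^{1+o(1)}$, given a division-free arithmetic circuit of size $s$ for $D\cdot P$. Here $D>0$ and the constants of the circuit are integers with $O(\log n)$ bits.*

*Proof.* (i) Expand each $W_{ab}$ in binary. A query becomes a linear combination of $O(\log n)^{\binom k2}$ queries with weights in $\{0,1\}$. Such a query asks for per-edge clique counts in the $k$-partite graph that has one copy of $V$ for each position and has the $W_{ab}$ as its adjacency matrices.

(ii) For $i<j$ we have $Q(u,v)=W_{ij}(u,v)\,\partial P/\partial W_{ij}(u,v)$, and the case $i>j$ is symmetric. By the theorem of Baur and Strassen [5], a circuit of size $O(s)$ for all partial derivatives of $D\cdot P$ can be constructed in linear time. The values we need are non-negative integers of size $n^{O(1)}$. We can therefore evaluate this circuit modulo a sufficiently large number with $O(\log n)$ bits, and divide by $D$. ∎

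In the other direction, the maximum density clearly tells whether a $k$-clique exists. In fact it also reveals how many there are.

**Proposition 5.** *The number of $k$-cliques in $G$ can be computed from the maximum $k$-clique densities of $k+1$ graphs with $O(n)$ vertices each.*

*Proof.* For $q\ge kn$, let $G_q$ be obtained from $G$ by adding a clique $U$ of $q$ vertices, each adjacent to all of $V$. We claim that the largest densest subgraph $B_1$ of $G_q$ is the whole graph.

Since $B_1$ is unique, it is invariant under permutations of $U$. So it either contains $U$ or avoids it. A set of $s$ vertices has density at most $\binom{s-1}{k-1}/k$, with equality for a clique. Thus every subset of $V$ is less dense than $U$, and $U\subseteq B_1$. Next,
$$\frac{\binom{q+n-1}{k-1}}{\binom q{k-1}}=\prod_{i=0}^{k-2}\Big(1+\frac{n-1}{q-i}\Big)\le\Big(1+\frac1{k-1}\Big)^{k-1}<3\le k .$$
Hence $d(B_1)<\binom q{k-1}$. Adding any missing vertex to $B_1$ would add at least $\binom q{k-1}$ cliques and increase the density. This proves the claim.

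Let $N_j$ be the number of $j$-cliques in $G$, with $N_0=1$. By the claim, $n+q$ times the maximum density of $G_q$ equals $\sum_{j=0}^kN_j\binom q{k-j}$. This is a polynomial of degree $k$ in $q$, and its value at $q=0$ is $N_k$. We recover it by interpolation from $q=kn,\dots,kn+k$. ∎

In terms of $n$, both the densest subgraph and the full decomposition thus lie between counting all cliques and counting the cliques through each edge. For algorithms given by arithmetic circuits, these two counting problems have the same complexity.

### 5.3 Other patterns

Density can also be defined by the copies of any fixed pattern, as in [12].

**Proposition 6.** *Let $H$ be a fixed graph with $k\ge3$ vertices, and let $t(S)$ count the copies of $H$ inside $S$, either induced or not necessarily induced. The exact locally-dense decomposition can be computed deterministically in $n^{\beta(k)+o(1)}$ time.*

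*Proof.* Let $\mathcal K$ be the multiset of the vertex sets of the copies, so that again $N\le n^k$. Treat all ordered pairs of distinct vertices as arcs, and pose the count queries on the complete graph. Section 3 and the proof of Proposition 2 use the structure of $\mathcal K$ only in Lemma 4.

To adapt that lemma, sum over the at most $k!$ labeled graphs $H'$ on $\{1,\dots,k\}$ that are isomorphic to $H$. In the definition of $W_{ab}$, require adjacency in $G$ only when $ab$ is an edge of $H'$. For induced copies, require non-adjacency when it is not. The first bound in the proof of Proposition 3 then applies. ∎

## 6 Related work

**Density decompositions.** Goldberg [16] reduced the densest subgraph problem to minimum cuts. Tatti and Gionis [24, 25] defined locally-dense subgraphs and computed all of them by extending his construction. The minimum-norm description goes back to Fujishige [14]. It underlies the iterative methods of Danisch et al. [9] and Harb et al. [17].

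**Clique density.** Tsourakakis [26] gave the first exact algorithms. Later flow formulations [12, 20] prune or compress the network, but they list the cliques in the worst case. With almost-linear flows [6, 7], a network with one node per clique can be solved in $(n+N)^{1+o(1)}$ time after listing. This gives the bounds $n^k$, $m^{3/2}$ and $m\kappa^{k-2}$ in our table.

Sampling [20], iterative load balancing [23], and methods based on compact clique representations and counting [18, 27] work well in practice. Their approximation guarantees require time polynomial in the inverse error, and we know of no worst-case bound for them that gives an exact solution faster than listing.

**Submodular minimization.** The cutting-plane method of Lee et al. [19] finds a densest subgraph with $O(n\operatorname{polylog}n)$ evaluations of vectors $\ell_\pi$ and $O(n^3\operatorname{polylog}n)$ further time. This gives the bound $n^{\beta(k)+1}$ in our table.

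The closest earlier work is that of Axiotis et al. [4]. They minimize a sum of small submodular functions by repeatedly approximating the slack with a directed cut function, using a construction of Devanur et al. [10]. Lemmas 1 and 2 are versions of their argument. Their algorithm stores and updates a vector for every summand, which in our setting means every clique. Splitting arc weights into a circulation and an acyclic remainder is also classical. What is new here is its use in Lemma 3 to dominate all slacks by one order, together with Lemmas 4 and 5, which keep the state at constant depth.

**Counting.** The counting methods in Proposition 3 are weighted forms of those of Nešetřil and Poljak [21], Alon et al. [3], and Eisenbrand and Grandoni [11]. Long-standing hardness hypotheses for the related hyperclique problem have recently been refuted [2, 13]. We have therefore stated our results as reductions, and do not rely on any conjecture about the exponent of clique counting.

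## 7 Conclusions

We showed that the exact locally-dense decomposition for $k$-clique density, and in particular the $k$-clique densest subgraph, can be computed with logarithmically many weighted clique counts and flows. For triangles this matches the best known time for detecting a single triangle, in terms of both $n$ and $m$. The method keeps no state for individual cliques. It stores one vertex order and a constant number of edge weightings, and rebuilds them in every round.

The results are theoretical. The number of queries per round grows as $2^{O(k\log^2k)}$, and we have not implemented the algorithm. It would be useful to make this dependence polynomial. For sparse patterns such as long cycles, counting can be much faster than the bound of Proposition 6, and we leave open whether the decomposition can always keep up with it.

## References

1. J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. SODA 2025.
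2. J. Alman, B. Li, N. Pant, K. Pratt, R. Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.
3. N. Alon, R. Yuster, U. Zwick. Finding and counting given length cycles. *Algorithmica* 17, 1997.
4. K. Axiotis, A. Karczmarz, A. Mukherjee, P. Sankowski, A. Vladu. Decomposable submodular function minimization via maximum flow. ICML 2021.
5. W. Baur, V. Strassen. The complexity of partial derivatives. *Theoretical Computer Science* 22, 1983.
6. J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
7. L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.
8. N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM Journal on Computing* 14, 1985.
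9. M. Danisch, T.-H. H. Chan, M. Sozio. Large scale density-friendly graph decomposition via convex programming. WWW 2017.
10. N. Devanur, S. Dughmi, R. Schwartz, A. Sharma, M. Singh. On the approximation of submodular functions. arXiv:1304.4948, 2013.
11. F. Eisenbrand, F. Grandoni. On the complexity of fixed parameter clique and dominating set. *Theoretical Computer Science* 326, 2004.
12. Y. Fang, K. Yu, R. Cheng, L. V. S. Lakshmanan, X. Lin. Efficient algorithms for densest subgraph discovery. *PVLDB* 12, 2019.
13. N. Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.
14. S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research* 5, 1980.
15. D. Gale. A theorem on flows in networks. *Pacific Journal of Mathematics* 7, 1957.
16. A. V. Goldberg. Finding a maximum density subgraph. Technical report, UC Berkeley, 1984.
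17. E. Harb, K. Quanrud, C. Chekuri. Faster and scalable algorithms for densest subgraph and decomposition. NeurIPS 2022.
18. Y. He, K. Wang, W. Zhang, X. Lin, Y. Zhang. Scaling up k-clique densest subgraph detection. *Proc. ACM Management of Data* 1, 2023.
19. Y. T. Lee, A. Sidford, S. C. Wong. A faster cutting plane method and its implications for combinatorial and convex optimization. FOCS 2015.
20. M. Mitzenmacher, J. Pachocki, R. Peng, C. Tsourakakis, S. C. Xu. Scalable large near-clique detection in large-scale networks via sampling. KDD 2015.
21. J. Nešetřil, S. Poljak. On the complexity of the subgraph problem. *Commentationes Mathematicae Universitatis Carolinae* 26, 1985.
22. OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.
23. B. Sun, M. Danisch, T.-H. H. Chan, M. Sozio. KClist++: A simple algorithm for finding k-clique densest subgraphs in large graphs. *PVLDB* 13, 2020.
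24. N. Tatti. Density-friendly graph decomposition. *ACM TKDD* 13(5), 2019.
25. N. Tatti, A. Gionis. Density-friendly graph decomposition. WWW 2015.
26. C. Tsourakakis. The k-clique densest subgraph problem. WWW 2015.
27. Y. Zhou, Q. Guo, Y. Fang, C. Ma. A counting-based approach for efficient k-clique densest subgraph discovery. *Proc. ACM Management of Data* 2, 2024.
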